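\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Closed-loop demixing and finite micelles in a hydrophobic
interaction model: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the lattice model of Moelbert, Normand and De Los Rios, in which
cubes with polar and hydrophobic faces are dissolved in two-state water. We
prove that every amphiphile with at most two polar faces demixes at strong
coupling. With the published water parameters and one water cluster per face,
lipids of every tail length $l\ge2$ demix, and dissolve again on cooling and on
heating. As the tail grows, the lower and upper critical solution temperatures
converge at rate $1/l$ to $1/\ln 10$ and $0.8/\ln(49/40)$, and the solubility is
given asymptotically by an explicit formula to within 2\%. The absence of
aggregation reported for three or more polar faces does not persist at strong
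coupling: micelles of fixed size, with an explicit critical concentration, form
precisely when no two hydrophobic faces are opposite.
\end{abstract}
\maketitle

\section{Introduction}

Amphiphilic molecules have two ways of hiding their non-polar surfaces from
water. They may assemble into micelles of limited size above a critical micellar
concentration (CMC), or they may separate into a macroscopic organic phase.
Separation is often confined between a lower and an upper critical solution
temperature (LCST and UCST). Lattice theories attribute such closed loops to
directional bonds~\cite{barker}, or to the restructuring of water near the
solute described by the Muller-Lee-Graziano (MLG) model~\cite{mlg,md}.

Moelbert, Normand and De Los Rios (MND)~\cite{mnd} extended the latter
description to cubic solutes with $N_P$ polar faces. Their simulations of $30^3$
sites gave closed loops for $N_P\le2$, no aggregation for $N_P\ge3$, and lipid
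loops which widen with the tail length. Shiryayev {\it et al.}~\cite{shir} later
mapped isotropic solutes in MLG water exactly onto a fluid with pair
interactions. This mapping does not cover solutes with polar faces, for which
the sum over orientations generates many-body forces. Guan and Wu~\cite{guan}
have recently solved a related model of particles with mobile arms on the Bethe
lattice, and simulated it on the cubic lattice. We know of no proof of demixing
on the cubic lattice for either of these anisotropic models.

The obstacle is that a solute at an interface can turn a polar face towards the
water. For $N_P=2$ a flat interface therefore costs at most $k_BT\ln3$ per unit
area, however hydrophobic the other faces are. No symmetry relates the two
phases, and the usual theory for that situation~\cite{ps,zahr} requires a large
interfacial cost. Proofs of entropy-driven transitions such as those of
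Ref.~\cite{gz} likewise rely on an adjustable large or small parameter.

Our purpose is to establish the phase behavior in the thermodynamic limit, to
find its limiting laws, and to distinguish demixing from micelle formation.
Section~\ref{secModel} defines the model and derives coexistence criteria which
work at an interfacial cost of $\ln 3$. Section~\ref{secAmph} applies them to
amphiphiles and classifies the aggregates, and Sec.~\ref{secLip} treats lipids.
Section~\ref{secDisc} discusses the results and their limits.

\section{Model and Methods}
\label{secModel}

\subsection{Water Structure}

A water cluster is ordered or disordered, and lies in a solvation shell or in
the bulk. With $\beta=1/T$ and the parameters of Ref.~\cite{mnd}, the four
statistical weights are
\begin{align*}
Z_{os}&=e^{2\beta}, & Z_{ds}&=49e^{-1.8\beta},\\
Z_{ob}&=10e^{\beta}, & Z_{db}&=40e^{-\beta}.
\end{align*}
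A surface of relative length $l$ multiplies the energies by $l$ and raises the
degeneracies to the power $l$. The reduced free energy for moving the
corresponding water from bulk to shell is
\begin{equation}
g_l=\ln\frac{Z_{ob}^l+Z_{db}^l}{Z_{os}^l+Z_{ds}^l},\qquad g\equiv g_1 .
\end{equation}
Put $\beta_0=\ln10$ and $\beta_1=\ln(49/40)/0.8$, corresponding to
$T_0\simeq0.434$ and $T_1\simeq3.94$. Because $Z_{ob}/Z_{os}=e^{\beta_0-\beta}$
and $Z_{db}/Z_{ds}=e^{0.8(\beta-\beta_1)}$,
\begin{equation}
g_l\ge l\min\{\beta_0-\beta,\;0.8(\beta-\beta_1)\}.
\label{glow}
\end{equation}
Shell and bulk energies differ by at most 3, so $|\partial_\beta g_l|\le3l$.
Finally, $|g_l-lG|\le\ln2$, where
\[
G=\ln\frac{\max(Z_{ob},Z_{db})}{\max(Z_{os},Z_{ds})}
\]
is piecewise linear in $\beta$, with maximum $\beta_0-(\ln49)/3.8<1.28$.

\subsection{Amphiphiles}

Each site of $\mathbb Z^3$ is a unit cube containing water or one solute. A
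solute face $f$ in contact with water carries the factor $e^{-K_f}$. As in the
Hamiltonian of Ref.~\cite{mnd}, contacts between solutes are free. The $N_P$
polar faces have $K_f=0$, and the $N_H=6-N_P$ hydrophobic faces have
$K_f=K=mg$, where $m$ is the number of water clusters assigned to a face. We
write $x=e^{-K}$.

The orientations can be summed site by site. If $A_i$ is the set of faces of
site $i$ which touch water, a configuration has weight
\begin{equation}
\prod_{i\ {\rm solute}}\lambda\,w(A_i),\qquad
w(A)=\Big\langle e^{-\sum_{f\in A}K_f}\Big\rangle ,
\label{weight}
\end{equation}
where $\lambda$ is the activity and the brackets average over orientations. We
denote by $c_e\in\{0,1,2\}$ the number of faces in $A$ normal to the axis $e$.
The number of perpendicular pairs in $A$ is $\pi(A)=c_1c_2+c_1c_3+c_2c_3$.

The reduced pressure $p$ is convex in $\ln\lambda$ and independent of the
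boundary condition, and its derivative is the density $\rho$. We say that the
solution {\it demixes} if $\rho$ jumps, at some $\lambda^*\in(0.98,1.02)$, from
$\rho_1\le1/13$ to $\rho_2\ge12/13$. We call it {\it homogeneous} if the Gibbs
state is unique for every $\lambda$, which excludes any jump.

The partition function printed in Ref.~\cite{mnd} has $m=1/6$. Since
$g\le G+\ln2<2$, Lemma~1 below shows that amphiphiles are then homogeneous
wherever $g\ge0$. For $N_P=0$ the model is the Ising lattice gas, whose critical
coupling is numerically $K\simeq0.4433$~\cite{fxl}. With $m=1$ this gives an
LCST near $0.52$, close to the reported $0.545$. We therefore keep $m$ general
and use $m=1$ for numerical statements.

\subsection{Lipids}

A lipid has a polar head, an opposite tip with $K_H=mg$, and four sides with
$K_S=mg_l$. With $x_H=e^{-K_H}$ and $x_S=e^{-K_S}$,
\begin{equation}
w(A)=\tfrac13\sum_e h_{c_e}\,x_S^{|A|-c_e},
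\label{wlip}
\end{equation}
where $h_0=1$, $h_1=(1+x_H)/2$ and $h_2=x_H$. We define the LCST and UCST as the
infimum and supremum of the temperatures in $[T_0,T_1]$ at which the density has
a jump.

\subsection{Methods}

\subsubsection{Weak coupling}

{\bf Lemma 1.} {\it If $|K_f|<\ln(7/5)\simeq0.336$ for every face, the solution
is homogeneous.}

{\it Proof.} Retain the orientations as part of the state of a site, and let
$\bar K=\max|K_f|$. Changing one neighbor alters the conditional log-weights at
a site by a function of oscillation $\delta\le2\bar K$. The conditional
distribution then changes in total variation by at most $\tanh(\delta/4)$.
Dobrushin's theorem~\cite{dob} gives uniqueness if these changes sum to less
than 1 over the neighbors. This holds when $6\tanh(\bar K/2)<1$, which is the
stated condition. $\square$

\subsubsection{Contours}

Call two plaquettes (cube faces) {\it adjacent} if they share an edge or are
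opposite faces of one cube. The plaquettes separating water from solute split
into connected components, called contours. Every edge belongs to an even number
of plaquettes of a finite contour $\gamma$, so $\gamma$ is the boundary of a
unique finite set $D(\gamma)$.

The type $\alpha\in\{{\rm w},{\rm s}\}$ of a contour is the species on its outer
side, and $\bar\alpha$ is the other species. All faces of a cube are mutually
adjacent. Hence the product of the $w(A_i)$ in Eq.~(\ref{weight}) factorizes
into contour weights $W^\alpha(\gamma)$.

Let $I(\gamma)$ be the set of sites of $D(\gamma)$ with a face in $\gamma$. Let
$N(\gamma)$ be the set of sites with a face equal or adjacent to a plaquette of
$\gamma$. Equivalently, these are the sites within two lattice steps of a site
on the other side of $\gamma$.

A site of $N(\gamma)$ with no face in $\gamma$ arises in one of two ways. Either
it lies diagonally across an edge from a site with two perpendicular faces in
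$\gamma$, or it lies directly behind a site with one face in $\gamma$ on that
axis. A site whose faces in $\gamma$ form a nonempty set $A$ thus accounts,
including itself, for at most
\[
\nu(A)=1+\pi(A)+\#\{e:c_e=1\}\le\tfrac73|A|
\]
sites. The inequality follows by checking the nine unordered triples
$(c_1,c_2,c_3)$. Applying it to the water sites gives
\begin{equation}
|N(\gamma)|\le\sum_i\big[\nu(A_i)+\tfrac73|A_i|\big]\le\tfrac{14}3|\gamma| ,
\label{Nbound}
\end{equation}
where $i$ runs over the solutes with a face in $\gamma$.

Two contours are {\it compatible} if no plaquette of one equals or is adjacent
to a plaquette of the other. The set $N(\gamma')$ is connected through
plaquettes equal or adjacent to those of $\gamma'$. For compatible contours, the
indicator $1_D$ of $D=D(\gamma)$ therefore takes a constant value $\epsilon$ on
$N(\gamma')$. Likewise $1_{D'}$ takes a constant value $\epsilon'$ on
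$N(\gamma)$.

The set $\{1_D\ne\epsilon,\ 1_{D'}\ne\epsilon'\}$ avoids both $N(\gamma)$ and
$N(\gamma')$, so it has no boundary and is empty. Thus $D$ and $D'$ are disjoint
or nested. We say that $\gamma'$ {\it lies in} $\gamma$ if
$N(\gamma')\subset D(\gamma)$, which implies compatibility.

\subsubsection{Coexistence}

The following lemma is a quantitative form of Zahradn\'{\i}k's truncation
argument~\cite{zahr}. Only the coexistence point is needed, which keeps the
constants small.

{\bf Lemma 2.} {\it Suppose that for some $0<\phi\le0.0077$, for both types and
every site $i$,
\begin{equation}
\sum_{\gamma:\,i\in I(\gamma)}W^\alpha(\gamma)\,e^{3\phi|N(\gamma)|}\le\phi .
\label{H}
\end{equation}
Then the solution demixes, with $|\ln\lambda^*|\le2\phi$.}

{\it Proof.} Put $\lambda_{\rm w}=1$ and $\lambda_{\rm s}=\lambda$. Let
$\Xi^\alpha(\gamma)$ be the partition function of $D(\gamma)$ with background
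$\alpha$, restricted to contours lying in $\gamma$. Summing over the outermost
contours and iterating gives
\begin{gather}
\Xi^\alpha(\gamma)=\lambda_\alpha^{|D(\gamma)|}\sum\prod_j\zeta^\alpha(\gamma_j),
\label{poly}\\
\zeta^\alpha(\gamma)=W^\alpha(\gamma)\,
\Xi^{\bar\alpha}(\gamma)/\Xi^\alpha(\gamma).\nonumber
\end{gather}
The sum runs over compatible families lying in $\gamma$. Define truncated
weights
\[
\hat\zeta^\alpha=\min\{\zeta^\alpha,\,W^\alpha e^{2\phi|N|}\},
\]
and let $\hat\Xi^\alpha$ be Eq.~(\ref{poly}) evaluated with them.

We use the theorem of Koteck\'y and Preiss~\cite{kp}. Write $\not\sim$ for
incompatibility, and suppose that
$\sum_{\gamma'\not\sim\gamma}\hat\zeta(\gamma')e^{a(\gamma')}\le a(\gamma)$ for
all $\gamma$. Then the logarithm of the sum in Eq.~(\ref{poly}) is a sum of
terms $\Phi(C)$ over clusters $C$, meaning sets of contours connected by
incompatibility. Moreover $\sum_{C\not\sim\gamma}|\Phi(C)|\le a(\gamma)$.

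If $\gamma'\not\sim\gamma$, then $I(\gamma')$ meets $N(\gamma)$.
Equation~(\ref{H}) therefore gives the hypothesis with
$a(\gamma)=\phi|N(\gamma)|$. We may also add an element of zero weight, with
$a=\phi$, which is incompatible with the contours having $0\in I$.

Define the root of a cluster as the lexicographically first site in the union of
its sets $I$, and set
\[
p_\alpha=\ln\lambda_\alpha+\sum_{C\ {\rm rooted\ at}\ 0}\Phi^\alpha(C).
\]
The added element shows that $|p_\alpha-\ln\lambda_\alpha|\le\phi$.

Incompatible contours have overlapping sets $N$. A cluster which is rooted in
$D(\gamma)$ and compatible with $\gamma$ therefore lies entirely in $\gamma$. It
follows that
\begin{equation}
\big|\ln\hat\Xi^\alpha(\gamma)-p_\alpha|D(\gamma)|\big|\le\phi|N(\gamma)| .
\label{surf}
\end{equation}
Taking $D(\gamma)$ to be a large cube shows that $p_\alpha$ is a uniform limit
of continuous functions of $\lambda$. Hence $p_{\rm w}=p_{\rm s}$ at some
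$\lambda^*$ with $|\ln\lambda^*|\le2\phi$.

At $\lambda^*$ the truncation has no effect, as we show by induction on
$|D(\gamma)|$. If it has none for the contours lying in $\gamma$, then
$\Xi^\alpha(\gamma)=\hat\Xi^\alpha(\gamma)$ for both types.
Equation~(\ref{surf}) then gives
$\Xi^{\bar\alpha}(\gamma)/\Xi^\alpha(\gamma)\le e^{2\phi|N(\gamma)|}$, as
required.

In a large cube with background $\alpha$, the origin can differ from $\alpha$
only if it belongs to $D(\gamma)$ for an outermost contour $\gamma$. A given
contour is outermost with probability at most $\zeta^\alpha(\gamma)$. Walk from
the origin along an axis to the last consecutive site of $D(\gamma)$, reached
after $j\ge0$ steps. This site belongs to $I(\gamma)$.

Each of the $j+1$ transverse planes visited contains at least 13 sites of
$N(\gamma)$. Indeed, it contains a site of $I(\gamma)$, and a finite nonempty
planar set has at least 12 outside sites within two steps. Thus
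\begin{equation}
\sum_{\gamma:\,0\in D(\gamma)}W^\alpha e^{2\phi|N|}
\le\phi\sum_{j\ge0}e^{-13\phi(j+1)}\le\frac1{13}.
\label{dens}
\end{equation}
The same bound holds at every site. The two backgrounds thus give densities at
most $1/13$ and at least $12/13$ at the same activity. By convexity, both
limiting densities lie between the one-sided derivatives of $p$. $\square$

\subsubsection{Comparison with planar models}

We verify Eq.~(\ref{H}) without enumerating surfaces. Let $X$ be any random
subset of $\mathbb Z^3$, and let ${\cal E}_\gamma$ be the event that $X$ agrees
with $D(\gamma)$ on $N(\gamma)$. On this event, $\gamma$ is a connected
component of the boundary of $X$. The events ${\cal E}_\gamma$ with
$i\in I(\gamma)$ are therefore disjoint, and each implies $i\in X$. Hence
Eq.~(\ref{H}) follows from
\begin{equation}
P(i\in X)\le\phi,\qquad
P({\cal E}_\gamma)\ge W^\alpha(\gamma)e^{3\phi|N(\gamma)|}.
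\label{comp}
\end{equation}
Reading a combinatorial sum as a probability is a familiar
device~\cite{kesten}, and a different layer decomposition of contours was used
by Lebowitz and Mazel~\cite{lm}. Here we choose an axis $e$ uniformly at random
and build $X$ from independent layers normal to it. If $n_e$ plaquettes of
$\gamma$ are parallel to $e$, then $n_1+n_2+n_3=2|\gamma|$.

{\bf Lemma 3.} {\it Equation~(\ref{H}) holds with $\phi=0.0077$ if
$w(A)\le0.145$ for each pair of opposite faces and $w(A)\le0.36^{|A|}$ for every
other $A$.}

{\it Proof.} In each layer let $X$ be the set of minus spins in the plus phase
of the square-lattice Ising model, with weight $t=0.27$ per unlike bond. The
magnetization of this phase is~\cite{yang}
\[
\Big[1-\Big(\frac{2t}{1-t^2}\Big)^4\Big]^{1/8}>0.9848 .
\]
Thus $P(i\notin X)>0.9924>e^{-\phi}$, and $P(i\in X)<\phi$.

For given $e$, increasing events are positively correlated~\cite{fkg}, so
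$P(X\cap N=\emptyset)\ge e^{-\phi|N|}$. Flipping the spins in $D(\gamma)$ maps
this event onto ${\cal E}_\gamma$ and creates exactly $n_e$ unlike bonds. The
inequality of arithmetic and geometric means gives
\[
P({\cal E}_\gamma)\ge\tfrac13\sum_e t^{n_e}e^{-\phi|N|}
\ge t^{2|\gamma|/3}e^{-\phi|N|}.
\]
By Eq.~(\ref{Nbound}), it now suffices that for every nonempty $A$
\[
w(A)\,e^{4\phi[\nu(A)+7|A|/3]}\le t^{2|A|/3}.
\]
For an opposite pair $\nu=1$, and
$0.145\,e^{68\phi/3}<0.173<t^{4/3}$. For all other sets we use
$\nu\le7|A|/3$ and $0.36\,e^{56\phi/3}<0.416<t^{2/3}$. $\square$

Lemma 3 does not cover a solute with two opposite polar faces. Such solutes can
form a sheet wetted on both sides, at a weight of $1/3$ for two plaquettes. The
next lemma exploits the fact that they can hardly form convex edges.

{\bf Lemma 4.} {\it There is a constant $K_0$ such that Eq.~(\ref{H}) holds with
$\phi=0.005$ whenever two opposite faces have $K_f\ge0$ and the other four have
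$K_f\ge K_0$.}

{\it Proof.} In this proof let $x=e^{-K_0}\le1/27$, $y=(1+2x)/3$ and
$\kappa=(27x)^{1/12}$. We have $w(A)\le\frac13\sum_ex^{|A|-c_e}$. For nonempty
$A$ this is at most $y$ if $A$ involves one axis, and at most $x$ otherwise.
Since $\pi(A)\le12$,
\begin{equation}
w(A)\le y^{\#\{e:\,c_e>0\}}\,\kappa^{\pi(A)} .
\label{wring}
\end{equation}

{\it (i) Slicing.} In a layer normal to $e$, the contour appears as a set of
unit edges. Orient them with the solute on the left, and turn left where four
edges meet. This produces non-crossing loops. Their left turns correspond to the
perpendicular pairs of exposed faces within the layer.

Call two edges {\it linked} if they are opposite sides of one solute square. A
{\it bundle} $O$ is a maximal set of loops connected by links. If it has $L$
edges, $u$ unlinked edges and $k$ left turns, give it the weight
\[
v(O)=r^Lb^u\kappa^{3k},\qquad b=y^{3/4},\quad r=be^{28\phi}.
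\]
Each factor $y$ in Eq.~(\ref{wring}) is seen in two slicing directions, and each
factor $\kappa$ in one. Using also Eq.~(\ref{Nbound}),
\begin{equation}
W^\alpha(\gamma)e^{4\phi|N(\gamma)|}\le
\prod_e\Big[\prod_{O\in\gamma_e}v(O)\Big]^{1/3},
\label{slice}
\end{equation}
where $\gamma_e$ is the set of bundles of $\gamma$ in all layers normal to $e$.

{\it (ii) The random set.} Let $D(O)$ be the set of squares enclosed by an odd
number of loops of $O$. In each layer, select every possible bundle
independently with probability $v/(1+v)$. Let $X$ be the set of sites covered by
an odd number of the selected sets $D(O)$. Suppose that
\begin{equation}
S\equiv\sum_{O:\,0\in D(O)}v(O)\le\phi .
\label{S}
\end{equation}
Then $P(i\in X)\le\phi$. The event ${\cal E}_\gamma$ occurs if, among the
bundles with $D(O)$ meeting $N(\gamma)$, precisely those in $\gamma_e$ are
selected. This has probability at least $e^{-\phi|N|}\prod_{\gamma_e}v(O)$.
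Averaging over $e$ and using Eq.~(\ref{slice}) gives Eq.~(\ref{comp}). It
remains to prove Eq.~(\ref{S}) for some $x>0$.

{\it (iii) Summing over bundles.} Let $Q$ be the sum of $r^L\kappa^{3k}$ over
single loops through a given oriented edge. Let $R$ be the same sum over loops
enclosing the origin. For $0<b'\le1-Q$ we claim that
\begin{equation}
\sum_{O:\,0\in D(O)}r^L\,b'^{\,u}\,\kappa^{3k}\le R .
\label{kraft}
\end{equation}
To see this, start from a loop of $O$ enclosing the origin, and examine the
edges of the known loops one at a time. Skip an edge if it is linked to an edge
already known. Otherwise it is either unlinked, which gives a factor $b'$, or it
is linked to a new loop, whose possible factors sum to at most $Q$. The
alternatives have total weight at most 1 at every step. The completed histories
from a given initial loop thus have total weight at most 1, which proves
Eq.~(\ref{kraft}).

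The numbers of left and right turns of a loop differ by four, so it has at most
$2k+4$ straight segments. As $r$ is bounded away from 1, the sums of $r^L$ at
fixed $k$ which enter $Q$ and $R$ are at most $C^{k+1}$ for a constant $C$. Thus
$Q$ and $R$ are finite for small $x$, and converge to their values at $x=0$.

At $x=0$ only rectangles of water survive. There $b<0.439$ and $r<0.505$, so
\[
Q=\frac{r^4}{(1-r^2)^3}<0.158,\qquad R=\frac{r^4}{(1-r^2)^4}<0.212 .
\]
Hence $b<1-Q$ for small $x$, and Eq.~(\ref{kraft}) shows that $S$ is finite.
Every $v(O)$ increases with $x$, so by dominated convergence $S$ also tends to
its value at $x=0$.

{\it (iv) The value at $x=0$.} Put $s=rb<0.222$. A bundle confined to one row
has a factor $s^2$ for its two ends, $s^2$ for each water square, and $r^2$ for
each separating solute square. The bundles confined to a row or a column
therefore contribute
\[
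\frac{2s^4}{(1-s^2-s^2r^2)^2}-s^4<0.0031 .
\]
Every other bundle meets at least two rows and two columns. The two extreme
edges in each are unlinked, so $u\ge8$. By Eq.~(\ref{kraft}) with $b'=1-Q$,
these bundles contribute at most $R\,[b/(1-Q)]^8<0.0012$. Thus $S<0.0043<\phi$
at $x=0$, and Eq.~(\ref{S}) holds for all sufficiently small $x$. $\square$

\section{Results}

\subsection{Amphiphiles}
\label{secAmph}

We begin with the four surface patterns for which MND observed coexistence.

{\bf Theorem 1.} {\it The solution demixes in each of the following cases:

(a) $N_P\le1$ and $K\ge1.5$;

(b) two adjacent polar faces and $K\ge3.3$;

(c) two opposite polar faces and $K\ge K_0$.

\noindent In each case $\rho_1=\lambda^*x^{N_H}[1+O(x^2)]$ as $K\to\infty$.}

{\it Proof.} For $N_P=1$ and $k=|A|$, the binomial theorem gives
\[
w(A)=x^k+\tfrac k6(1-x)x^{k-1}\le\big(\tfrac16+\tfrac56x\big)^k\le0.36^k .
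\]
The weights for $N_P=0$ are smaller. In case (b), $x<0.037$. A single face then
has $w=(1+2x)/3<0.36$, and an adjacent pair has $w=(1+6x+5x^2)/12<0.11$. An
opposite pair has $w\le x$, and larger sets have $w\le x^{k-2}<0.36^k$. Lemmas 2
and 3 prove (a) and (b), and Lemmas 2 and 4 prove (c).

For the solubility, we first show that a finite set $D$ of at least two solutes
in water satisfies $\sum_i(|A_i|-2)_+\ge6$. For each of the eight diagonal
directions, a site extremal in that direction exposes the three corresponding
faces. One site serves at most $c_1c_2c_3$ directions. When this number is
nonzero it is at most $\frac43(|A|-2)$, unless the site is isolated. This proves
the claim if no site is isolated. An isolated site contributes 4, and the rest
of $D$ then contributes at least 4 by the same count.

At least two sites of $D$ have $|A_i|\ge3$. Hence $D$ exposes at least
$6+2(2-N_P)\ge N_H+2$ hydrophobic faces, whatever the orientations.

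Now fix a value $x_0$ at which Eq.~(\ref{H}) holds, and let $x<x_0$. The proof
of Lemma 2 gives $\rho_1\le\sum_{\gamma:\,0\in D}\zeta^{\rm w}(\gamma)$. The
monomer contributes $\lambda^*x^{N_H}$. By Eq.~(\ref{dens}) at $x_0$, all other
contours together contribute at most $(x/x_0)^{N_H+2}/13$. Conversely, inserting
a solute where a site and its six neighbors are water gives
$\rho\ge\lambda x^{N_H}(1-7\rho)$. Letting $\lambda\uparrow\lambda^*$ completes
the proof. $\square$

The function $g$ vanishes near $T=0.43$ and as $T\to\infty$, while
$g(T{=}1)>0.99$. Once $0.99\,m$ exceeds the relevant threshold, Lemma 1 and
Theorem 1 therefore give the sequence homogeneous, demixed, homogeneous on
heating.

We turn to the more polar solutes. A cluster is a maximal connected set of
solutes. The following estimates refer to a periodic box, and are uniform in its
side once this is large enough.

{\bf Theorem 2.} {\it (a) Suppose that there are $h=1$, $2$ or $3$ hydrophobic
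faces, no two of them opposite. Put $M=2^h$, let $n_c=6$, $12$ or $8$ be the
respective number of orientations, and define
\begin{equation}
\rho_{\rm cmc}=n_c\,x^{hM/(M-1)} .
\label{cmc}
\end{equation}
Let $K\to\infty$ with $\lambda=\xi n_cx^{h/(M-1)}$ and $\xi>0$ fixed. In units
of $\rho_{\rm cmc}$, the density of monomers tends to $\xi$. The density of
solutes in closed micelles (dimers, $2\times2$ squares or $2\times2\times2$
cubes, respectively) tends to $\xi^M$. The density in all other clusters tends
to zero.

(b) Suppose that two hydrophobic faces are opposite. At any fixed density
$0<\rho<1$ and for any fixed $k$, the fraction of solutes in clusters of size at
most $k$ is $O(x)$.}

{\it Proof.} A connected set $B$ is a cluster with probability
\begin{equation}
\lambda^{|B|}\prod_{i\in B}w(A_i)\times
P(B\mbox{ and its neighbors are water}).
\label{clus}
\end{equation}

(a) At most $(6e)^k$ connected sets of size $k$ contain the origin. Clusters
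with $k>M$ thus contribute $O(\lambda^{M+1})=o(\rho_{\rm cmc})$.

For $k\le M$, let $d_i$ be the number of axes along which $i$ has a neighbor in
$B$. At least $\eta=\sum_i(h-d_i)_+$ hydrophobic faces are exposed. Relative to
$\rho_{\rm cmc}$, the probability of $B$ is therefore
$O(x^{\eta-h(M-k)/(M-1)})$.

This exponent is positive for $1<k<M$. For $h=2$, the end sites give
$\eta\ge2>4/3$. For $h=3$ and $k=2,3$, they give $\eta\ge4>18/7$. For $h=3$ and
$4\le k\le7$, one of two opposite extreme layers of $B$ has at most three sites.
These sites lack at least two in-plane axes in total, so $\eta\ge2>12/7$.

For $k=M$ only $\eta=0$ survives. For $h=1$ and $h=2$ this forces a dimer and a
square. For $h=3$, each of two opposite extreme layers needs at least four
sites, with equality only for a square, and $B$ is then a cube.

There are $n_c$ such micelles through a given site. Each member has exactly one
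orientation with no exposed hydrophobic face, so $w=1/n_c+O(x)$. These bounds
show that the total density tends to zero, and so the last factor in
Eq.~(\ref{clus}) tends to 1. The two surviving densities are asymptotically
$\lambda x^h=\xi\rho_{\rm cmc}$ and
$n_c(\lambda/n_c)^M=\xi^M\rho_{\rm cmc}$.

(b) The lexicographically last site of a finite cluster exposes a face on each
axis, and hence a hydrophobic face. The probability (\ref{clus}) is thus at most
$\lambda^{|B|}x$. It remains to bound $\lambda$. We have
$\ln\lambda\le p\le\ln(1+\lambda)$, so convexity gives
$\rho\ge1-\ln2/\ln\lambda$ for $\lambda>1$. Therefore
$\lambda\le2^{1/(1-\rho)}$. $\square$

Part (a) yields the equation of state $\rho/\rho_{\rm cmc}=\xi+\xi^M$. This is
the mass-action law usually assumed for micelles~\cite{tanford}, with its
aggregation number and constant derived from the Hamiltonian. Monomers and
micelles contain equal amounts of solute at $\xi=1$, a customary definition of
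the CMC~\cite{duque}. The half-polar solute whose hydrophobic faces meet at a
corner forms octamers, with $\rho_{\rm cmc}=8e^{-24K/7}$. MND suggested small
spherical micelles for this pattern on geometrical grounds, but did not observe
them.

\subsection{Lipids}
\label{secLip}

{\bf Theorem 3.} {\it Let $0<m\le1$ and $l\ge2$.

(a) The solution is homogeneous if $\beta$ is within $0.01/l$ of $\beta_0$ or of
$\beta_1$.

(b) For $m=1$ it demixes at $T=1$.

(c) With $C=K_0/(0.8m)$, it demixes whenever
$\beta_1+C/l\le\beta\le\beta_0-C/l$. Consequently, as $l\to\infty$,
\begin{align*}
T_{\rm LCST}&=\frac1{\ln10}+\Theta(1/l),\\
T_{\rm UCST}&=\frac{0.8}{\ln(49/40)}-\Theta(1/l),
\end{align*}
where $\Theta(1/l)$ lies between two positive multiples of $1/l$.

(d) At fixed $T\in(T_0,T_1)$ and as $l\to\infty$,
\begin{equation}
\rho_1=\lambda^*e^{-mg-4mg_l}\,[1+O(e^{-2mg_l})],
\label{sol}
\end{equation}
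with $|\ln\lambda^*|\le0.01$.}

{\it Proof.} (a) At $\beta_0$ we have $Z_{ob}=Z_{os}=100$ and $Z_{db}=4$, so
$0\le g,g_l<0.04$. At $\beta_1$ we have $Z_{db}=Z_{ds}\simeq31.04$,
$Z_{ob}\simeq12.89$ and $Z_{os}\simeq1.66$. Hence $0\le g<0.296$ and
$0\le g_l<\ln(1+0.416^2)<0.16$. Changing $\beta$ by $0.01/l$ changes either
function by at most $0.03$. Lemma 1 applies.

(b) At $T=1$, $x_H<0.37$ and
\[
x_S=\frac{(e^2)^l+(49e^{-1.8})^l}{(10e)^l+(40/e)^l}.
\]
Dividing numerator and denominator by $10^l$ shows that $x_S$ decreases with
$l$. At $l=2$ it is less than $0.13$. Equation~(\ref{wlip}) then bounds $w$ by
$0.32$ for one face, $0.135$ for an opposite pair, $0.07$ for an adjacent pair
and $0.03$ for three faces. For larger sets $w\le0.37\times0.13^{|A|-2}$. These
values satisfy Lemma 3, and Lemma 2 applies.

(c) On the stated interval, Eq.~(\ref{glow}) gives $K_S\ge K_0$ and $K_H\ge0$.
Lemmas 2 and 4 give demixing. Together with (a), this bounds both critical
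temperatures from both sides.

(d) Repeat the last part of the proof of Theorem 1, with $x_H$ fixed and $x_S$
in place of $x$. A monomer has weight $\lambda^*x_Hx_S^4$, and every larger set
exposes at least six side faces. $\square$

\section{Discussion}
\label{secDisc}

Theorem 3 proves re-entrant demixing for the whole range $2\le l\le5$ which MND
regard as typical of lipids, and for all longer tails. It also shows that the
widening of the loop saturates. The two limiting temperatures are those at which
shell and bulk water have equal weight, in the ordered and in the disordered
state respectively. They depend only on the solvent, and are the same for $m=1$
and $m=1/6$.

The solubility does not saturate. Equation~(\ref{sol}) gives
$\ln\rho_1=-4mG(T)\,l+O(1)$, an exponential dependence on chain length of the
kind familiar from experiment~\cite{tanford}, with an explicit slope.

For amphiphiles, the boundary between two and three polar faces does not limit
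aggregation in general. At strong coupling every solute with a hydrophobic face
aggregates, and the arrangement of these faces decides whether the aggregates
can close. Theorem 2 does not contradict the simulations, in which the coupling
was bounded. It does show that the coexistence density $\rho_1$, identified with
the CMC in Ref.~\cite{mnd}, and the onset of finite micelles in Eq.~(\ref{cmc})
are different quantities which obey different laws.

Lemmas 2 and 3 hold for any positive site weight with $w(\emptyset)=1$. The
particles of Guan and Wu~\cite{guan}, with $n$ arms of binding energy $J$, have
\[
w(A)=\big[1-\tfrac16(1-e^{-\beta J})|A|\big]^n .
\]
By Bernoulli's inequality, this is at most $0.36^{|A|}$ for $n\ge6$ and
$\beta J\ge3$. Their condensation transition is thus proved on the cubic lattice
in this range.

Several questions remain open. Our thresholds are sufficient rather than sharp,
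and we have not computed $K_0$. For amphiphiles with $m=1$ the coupling reaches
only about 1, so the simulated loops for $N_P=1$ and $2$ lie outside Theorem 1.
We have not shown that the coexistence temperatures form a single interval, nor
have we treated the strongly hydrophilic couplings which occur outside
$[T_0,T_1]$. We also leave open whether solutes with $N_P\ge3$ demix at
densities above their CMC.

To conclude, the solvent-induced interaction of the MLG model is sufficient to
produce both macroscopic demixing and finite micelles. At strong coupling,
demixing is proved for all four patterns with $N_P\le2$ and for lipids, and the
three patterns without opposite hydrophobic faces are shown to form micelles of
two, four and eight molecules.

\end{document}
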